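\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{props}[thms]{Proposition}
\newtheorem{lems}[thms]{Lemma}
\newtheorem{corls}[thms]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defns}[thms]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[A counter-example to Janfada's conjecture]{A counter-example to Janfada's conjecture\\ for the symmetric hit problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_k=\mathbb F_2[x_1,\ldots,x_k]$, with $\deg x_i=1$, carry its usual action of the mod-2 Steenrod algebra $\mathcal A$. The symmetric polynomials form a submodule $B(k)\cong H^*(BO(k);\mathbb F_2)$. The elements of $\mathcal A^+P_k$ are called hit, and those of $\mathcal A^+B(k)$ symmetrically hit.

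Janfada conjectured that the symmetrization of a hit monomial is always symmetrically hit. This is known for monomials with distinct exponents, for monomials of small weight, and in two families of degrees for $k=4$.

We show that the conjecture fails for every $k\geqslant5$, in infinitely many degrees. One counter-example is $x_1^{63}x_2^{1751}x_3^{2539}x_4^{2182}x_5^{2182}$. We also show that the stronger assertion, that each hit monomial is hit in the ring of invariants of its stabilizer, holds exactly when $k\leqslant3$. No machine computation is used.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $P_k=\mathbb F_2[x_1,\ldots,x_k]$ be graded by $\deg x_i=1$. This algebra is the mod-2 cohomology of a product of $k$ copies of $\mathbb RP^\infty$, so the mod-2 Steenrod algebra $\mathcal A$ acts on it. The total square $Sq=\sum_iSq^i$ is the ring homomorphism with $Sq(x_j)=x_j+x_j^2$; see Steenrod and Epstein \cite{se}.

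The symmetric group $\Sigma_k$ permutes the variables, and for each subgroup $G\subset\Sigma_k$ the ring of invariants $P_k^G$ is an $\mathcal A$-submodule. A polynomial is \emph{hit in} $P_k^G$ if it belongs to $\mathcal A^+P_k^G$, where $\mathcal A^+$ is the augmentation ideal. We say simply \emph{hit} when $G$ is trivial, and \emph{symmetrically hit} when $G=\Sigma_k$. The symmetric hit problem asks for a minimal set of $\mathcal A$-generators of
$$B(k):=P_k^{\Sigma_k}\cong H^*(BO(k);\mathbb F_2).$$

This problem has been investigated by Janfada--Wood \cite{jw1,jw2}, Janfada \cite{j1,j2}, Singer \cite{si}, Pengelley--Williams \cite{pw}, Walker--Wood \cite{ww2} and Ph\'uc--Danchev \cite{pd}. Janfada and Wood proved the symmetric version of Peterson's conjecture in \cite{jw1}, and found generators for $B(3)$ in \cite{jw2}.

For a monomial $f$, let $\sigma(f)$ be the sum of the distinct monomials in its $\Sigma_k$-orbit. These sums form a basis of $B(k)$. The following statement, known as the symmetric hit conjecture, would turn every criterion for a monomial to be hit into a criterion in $B(k)$.

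\begin{con}[Janfada {\cite[Conjecture 1]{j2}}]\label{conj}
If a monomial $f$ is hit in $P_k$, then $\sigma(f)$ is symmetrically hit.
\end{con}

Janfada \cite[Theorem 3]{j2} proved this when the exponents of $f$ are distinct. It also holds when the weight vector of $f$ is smaller than that of the minimal spike \cite[Proposition 25.1.5]{ww2}. Recently, Ph\'uc and Danchev \cite{pd} proved it for $k=4$ in the degrees $5\cdot2^t-4$ and $7\cdot2^t-4$, and for some further families of monomials. It is known that a hit symmetric \emph{polynomial} need not be symmetrically hit. Examples are $\sigma(x_1^8x_2^7x_3)$ in \cite[Example 25.2.2]{ww2} and $\sigma(x_1^7x_2^5x_3^3)$ in \cite{pd}. The monomials in these examples are not hit, so they do not decide the conjecture.

Our main result disproves it.

\begin{thm}\label{main}
For every $k\geqslant5$, Conjecture \ref{conj} fails in infinitely many degrees, even for monomials in which all $k$ variables occur.
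\end{thm}

The counter-examples are explicit. For integers $k\geqslant5$ and $m$ with $2^m\geqslant4(k-1)$, set
\begin{equation}\label{deff}
f_{k,m}=x_1^{63}\,x_2^{\alpha}\,x_3^{2539}\,(x_4x_5)^{2182}\,(x_6\cdots x_k)^{2048},\qquad \alpha=215+512(2^m-4k+7).
\end{equation}
This monomial has degree $2^{m+9}+525$, and $\alpha\geqslant1751$. The first one is
$$f_{5,4}=x_1^{63}x_2^{1751}x_3^{2539}x_4^{2182}x_5^{2182},$$
of degree $8717$. Theorem \ref{main} follows at once from the next two statements.

\begin{thm}\label{thm2}
The monomial $f_{k,m}$ is hit in $P_k$.
\end{thm}

\begin{thm}\label{thm3}
The polynomial $\sigma(f_{k,m})$ is not symmetrically hit.
\end{thm}

Our use of restrictions to fewer variables was suggested in part by Sum's paper \cite{su} on Singer's conjecture for the algebraic transfer. Sum looks for a counter-example in the space $\widetilde{SF}_k$ of those classes of $\mathbb F_2\otimes_{\mathcal A}P_k$ which are killed by all linear substitutions in fewer variables. A related space is the strongly spike-free module of Walker and Wood \cite[Chapter 30]{ww2}. The same common kernel can be formed in $\mathbb F_2\otimes_{\mathcal A}P_k^G$, and a counter-example to Conjecture \ref{conj} must give a nonzero class in it for $G=\Sigma_k$.

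For polynomials whose terms have a single odd exponent, the common kernel is zero when $G$ is trivial (Lemma \ref{lines}). It is no longer zero when $G$ is generated by a transposition: the part $p$ of degree $15$ of $(1+X)^{11}(1+Y)^6(1+Z)^6$ gives a nonzero class (Proposition \ref{propp}). An equivariant $\mathcal A$-linear map sends the monomial $f_{k,m}$ to $p$. The class of $p$ is detected by a linear form whose restriction to $B(3)$ is the form $\Theta_{15}$ used in \cite{pd}.

The usual way to verify Conjecture \ref{conj} for a monomial $f$ is to show that $f$ is hit in the ring of invariants of its stabilizer, and then to sum over cosets. This accounts for the case of distinct exponents, and it is developed for four variables in \cite{pd}. We determine for which $k$ it always succeeds.

\begin{thm}\label{thm4}
Every hit monomial of $P_k$ is hit in the ring of invariants of its stabilizer in $\Sigma_k$ if and only if $k\leqslant3$. For $k=4$, this fails for the monomials $x_1^{2^{m+4}-201}x_2^{75}x_3^{70}x_4^{70}$, $m\geqslant4$.
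\end{thm}

\begin{rem}
The positive part of Theorem \ref{thm4} is elementary, and we include it to show that the bound is sharp; hit monomials in three variables are studied in detail in \cite{j1}. It implies Conjecture \ref{conj} for $k\leqslant3$. We do not decide the conjecture for the remaining value $k=4$, and we do not claim that $8717$ is the least degree of a counter-example.
\end{rem}

Section \ref{s2} collects the relations among hit polynomials that we need. Theorems \ref{thm2}, \ref{thm3} and \ref{thm4} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively.

\section{Background on the symmetric hit problem}\label{s2}

We first recall some results of Wood \cite{wo} and Kameko \cite{ka} in an equivariant form. We then derive some relations from the Milnor primitives. Relations of this type are familiar in the hit problem (compare \cite{ww1,ww2}), but we prove the versions used here.

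\subsection{Hit polynomials in rings of invariants}\

\medskip
For homogeneous $f,g\in P_k$, we write $f\equiv g$ if $f+g$ is hit in $P_k$. Let $\mu(n)$ be the least number of terms in an expression of $n$ as a sum of integers $2^j-1$ with $j\geqslant1$. Note that $\mu(n)$ and $n$ have the same parity.

We shall use the following standard facts; see \cite{ww1}.

\begin{enumerate}
\item[(F1)] $Sq^{2i}(g^2)=(Sq^ig)^2$, $Sq^{2i+1}(g^2)=0$ and $Sq^{\deg g}g=g^2$.
\item[(F2)] A linear substitution of the variables commutes with the action of $\mathcal A$.
\item[(F3)] Taking the coefficient of $x_i^{2^j-1}$, as a polynomial in the other variables, commutes with the action of $\mathcal A$. This is because $\binom{2^j-1-l}{l}$ is even for $0<l<2^j$. Setting all variables equal, one sees that no monomial of degree $2^j-1$ is hit.
\item[(F4)] For $H\subset G\subset\Sigma_k$, the sum over cosets $P_k^H\to P_k^G$ is $\mathcal A$-linear.
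\item[(F5)] Kameko's map sends a monomial $x_1\cdots x_kg^2$ to $g$ and all other monomials to $0$. It takes hit polynomials to hit polynomials.
\end{enumerate}

\begin{thms}[Wood \cite{wo}; see also \cite{jw1}]\label{wood}
Let $G\subset\Sigma_k$ and let $F\in P_k^G$ have degree $n$. If every monomial of $F$ has fewer than $\mu(n)$ odd exponents, then $F$ is hit in $P_k^G$.
\end{thms}

\begin{proof}
By (F4) we may assume that $F$ is a monomial fixed by $G$. Write $F=ug^2$, where $u$ is a product of $r<\mu(n)$ distinct variables, and put $d=\deg g$. Both $u$ and $g$ are fixed by $G$. Let $\chi$ be the conjugation of $\mathcal A$. By the Cartan formula, $F=u\,Sq^dg$ is congruent to $\chi(Sq^d)(u)\,g$ modulo $\mathcal A^+P_k^G$.

Since $\chi(Sq)(x_i)=\sum_{j\geqslant0}x_i^{2^j}$, we have $\chi(Sq^d)(u)=0$ unless $d=\sum_{i=1}^r(2^{j_i}-1)$ for some $j_i\geqslant0$. But then $n=\sum_{i=1}^r(2^{j_i+1}-1)$, contrary to $r<\mu(n)$.
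\end{proof}

\begin{corls}\label{up}
Let $u$ be a product of $r$ distinct variables which is fixed by $G$. If $g$ is hit in $P_k^G$ and $\mu(2\deg g+r)\geqslant r$, then $ug^2$ is hit in $P_k^G$.
\end{corls}

\begin{proof}
We may assume that $g=Sq^ih$ with $i>0$ and $h\in P_k^G$. Then
$$ug^2=Sq^{2i}(uh^2)+\sum_{j\geqslant1}Sq^{2j}(u)\,(Sq^{i-j}h)^2 .$$
The last sum is $G$-invariant, and its monomials have fewer than $r$ odd exponents. Theorem \ref{wood} applies to it.
\end{proof}

\subsection{Exchange relations and restriction to one variable}\

\begin{defns}
For $1\leqslant r\leqslant3$ and linear forms $\ell_1,\ldots,\ell_r\in P_k$, define an operator of \emph{rank} $r$ on $P_k$ by
$$\langle\ell_1,\ldots,\ell_r\rangle\,g=\ell_1\cdots\ell_r\,g^2 .$$
This expression is additive in $g$ and in each $\ell_i$, and symmetric in the $\ell_i$. A \emph{word} of length $j\geqslant0$ is a composite of $j$ such operators. An operator of rank $r$ is \emph{regular} in degree $d$ if $\mu(2d+r)\geqslant r$.
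\end{defns}

Operators of rank $1$ or $2$ are regular in every degree. An operator of rank $3$ is regular in degree $d$ exactly when $d+2$ is not a power of $2$. In particular, it is regular in all odd degrees. As its values have odd degree, only the innermost factor needs to be checked in a composite of operators of rank $3$.

\begin{lems}\label{basic}
Suppose that $\langle\ell_1,\ldots,\ell_r\rangle$ is regular in the degree of $g$. If two of the $\ell_i$ are equal, or if $g\equiv0$, then $\langle\ell_1,\ldots,\ell_r\rangle g\equiv0$.
\end{lems}

\begin{proof}
In the first case all monomials have at most $r-2$ odd exponents, so Theorem \ref{wood} applies. By additivity and the first case, the second case reduces to that of distinct variables $\ell_i$, which is Corollary \ref{up}.
\end{proof}

Thus regular operators preserve the relation $\equiv$. We use this below without further comment.

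\begin{lems}\label{exch}
For linear forms $\ell_0,\ldots,\ell_r$, a word $\mathbf w$ and a homogeneous polynomial $g$, we have
$$\sum_{i=0}^r\langle\ell_0,\ldots,\widehat{\ell_i},\ldots,\ell_r\rangle\,\mathbf w(\ell_ig)\equiv0 .$$
\end{lems}

\begin{proof}
If $\mathbf w$ has length $j$, then $\mathbf w(\ell_ig)=\ell_i^{2^j}\mathbf w(g)$. The Milnor primitive $Q_j\in\mathcal A^+$ is a derivation with $Q_j(\ell)=\ell^{2^{j+1}}$ for every linear form $\ell$ (see \cite{mi}). So the sum equals $Q_j\big(\ell_0\cdots\ell_r\,\mathbf w(g)^2\big)$.
\end{proof}

\begin{lems}\label{lines}
Let $F\in P_k$ be homogeneous, and suppose that each of its monomials has exactly one odd exponent. If every linear substitution $P_k\to P_1$ sends $F$ to $0$, then $F$ is hit.
\end{lems}

\begin{proof}
The support of a monomial is the set of variables dividing it. Sending the variables of a set $I$ to $x_1$ and the others to $0$, we find that an even number of monomials of $F$ have support contained in $I$. By induction on $|I|$, an even number have support equal to $I$. So it is enough to show that the class of a monomial $x_ig^2$ in $P_k/\mathcal A^+P_k$ depends only on its degree and its support.

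For a monomial $M$ divisible by $x_i$, let $L(M)$ be the class of $x_i(M/x_i)^2$. By Lemma \ref{exch} with $r=1$ and the empty word, it is independent of the choice of $x_i$. Extend $L$ additively, so that $L(x_ig)$ is the class of $\langle x_i\rangle g$ for any $g$. Lemma \ref{basic} gives
$$L(x_i^2x_jh+x_ix_j^2h)=L\big(x_iSq^1(x_jh)\big)+L\big(x_jSq^1(x_ih)\big)=0 .$$
Two monomials with the same degree and support are connected by a sequence of moves $x_i^2x_jh\mapsto x_ix_j^2h$. Hence $L$ takes the same value on them. Since $x_ig$ and $x_ig^2$ have the same support, the lemma follows.
\end{proof}

The polynomial $ss'(s+s')$, for linear forms $s$ and $s'$, vanishes under all substitutions in one variable. The next lemma shows that our operators obey the same relation.

\begin{lems}\label{pencil}
Let $r\in\{2,3\}$, fix linear forms $t_1,\ldots,t_{r-1}$, and put $T_s=\langle t_1,\ldots,t_{r-1},s\rangle$. Assume that operators of rank $r$ are regular in the degree of $g$. Then, for all linear forms $s$ and $s'$,
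$$T_sT_{s'}g\equiv T_{s'}T_sg\qquad\text{and}\qquad T_sT_{s'}T_{s+s'}g\equiv0 .$$
\end{lems}

\begin{proof}
Put $u=t_1\cdots t_{r-1}$ and $D_i=\langle t_1,\ldots,\widehat{t_i},\ldots,t_{r-1},s,s'\rangle$. By Lemma \ref{exch},
\begin{equation}\label{ex1}
T_s(s'H)\equiv T_{s'}(sH)+\sum_iD_i(t_iH)
\end{equation}
for any homogeneous $H$. By Lemma \ref{basic}, $T_{t_i}g\equiv0$.

For $H=ug^2$ we have $s'H=T_{s'}g$, $sH=T_sg$ and $t_iH=T_{t_i}g$. So \eqref{ex1} gives the first relation.

For $H=u^3ss'g^4$ we have $s'H=T_sT_{s'}g$, $sH=T_{s'}T_sg$ and $t_iH=D_iT_{t_i}g$. So \eqref{ex1} gives $T_sT_sT_{s'}g\equiv T_{s'}T_{s'}T_sg$. Together with the first relation and $T_{s+s'}=T_s+T_{s'}$, this proves the second.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s3}

In this section we write $t,a,b,y,z$ for $x_1,x_2,x_3,x_4,x_5$. We denote by $S$ the vector space spanned by $a+b$, $a+y$ and $a+z$. Set
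\begin{equation}\label{defq}
q=a^{2^{m-1}-2k+3}(byz\,x_6\cdots x_k)^2,\qquad e=aq^2,\qquad h=t^3a^{13}b^{30}(yz)^8e^{32}.
\end{equation}
Then $\deg e=2^m-1$ and $\deg h=2^{m+5}+30$. Comparing exponents with \eqref{deff}, we get
\begin{equation}\label{fac}
f_{k,m}=t^{15}a^7b^{11}(yz)^6h^{16}.
\end{equation}
Since $2^m\geqslant4(k-1)$, the monomial $q$ is divisible by $abyz$. A substitution in one variable which does not kill $q$ therefore kills $S$. By Lemma \ref{lines},
\begin{equation}\label{tail}
sq^2\equiv0\qquad\text{for all }s\in S.
\end{equation}

\subsection{The four lowest binary digits}\

\medskip
We state the following criterion in two versions, since the one without $t$ is needed in Section \ref{s5}. Let $c=t$ or $c=1$, and put $[\ell,\ell']g=c\,\ell\ell'g^2$ for linear forms $\ell,\ell'$. We call these operators \emph{brackets}. They have rank $3$ if $c=t$, and rank $2$ if $c=1$.

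\begin{props}\label{low}
Let $g$ be a homogeneous polynomial in whose degree the brackets are regular. Suppose that
\begin{equation}\label{hyp}
[s,s']\,\mathbf w\,g\equiv0\quad\text{for all }s,s'\in S\text{ and all words }\mathbf w\text{ in brackets}.
\end{equation}
Then $F=c^{15}a^7b^{11}(yz)^6g^{16}$ is hit.
\end{props}

\begin{proof}
We first express $F$ by words of length $4$. Put
$$g_1=c^7a^3b^5y^3z^2g^8,\qquad g_2=c^3ab^3y\,g^4 .$$
Then $F=[a,b](zg_1)$ and $bg_1=[a,y](zg_2)$. We claim that
\begin{align}
F&\equiv[a,z](bg_1)+[b,z](ag_1),\label{e1}\\
bg_1&\equiv[a,z](yg_2)+[y,z](ag_2).\label{e2}
\end{align}
For $c=1$ these are instances of Lemma \ref{exch}. For $c=t$ that lemma gives one more term in each relation, namely
\begin{align*}
\langle a,b,z\rangle(tg_1)&=\langle a,b,z\rangle\langle a,b,y\rangle\langle a,y,z\rangle\langle t,t,b\rangle g,\\
\langle a,y,z\rangle(tg_2)&=\langle a,y,z\rangle\langle a,b,y\rangle\langle t,t,b\rangle g .
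\end{align*}
Both are hit by Lemma \ref{basic}, so the claim holds. Furthermore,
$$ag_1=[b,y][y,z][a,b]g,\qquad yg_2=[a,b][b,y]g,\qquad ag_2=[b,y][a,b]g .$$
Substituting in \eqref{e1} and \eqref{e2}, we obtain
\begin{equation}\label{words}
\begin{split}
F\equiv{}&[a,z][a,z][a,b][b,y]g+[a,z][y,z][b,y][a,b]g\\
&+[b,z][b,y][y,z][a,b]g .
\end{split}
\end{equation}

Now put $T_s=[a,s]$. For $\ell,\ell'\in\{a,b,y,z\}$ we have
$$\ell\ell'=a(\ell+\ell')+(a+\ell)(a+\ell')+a^2,$$
where $a+\ell$ and $a+\ell'$ lie in $S$. By \eqref{hyp} and Lemma \ref{basic}, it follows that $[\ell,\ell']\mathbf wg\equiv T_{\ell+\ell'}\mathbf wg$ for every word $\mathbf w$ in brackets. We make this replacement in all factors of \eqref{words}. The operators $T_s$ commute modulo hit polynomials by Lemma \ref{pencil}, and $T_{a+z}+T_{y+z}=T_{a+y}$. Hence
$$F\equiv T_{a+z}\big(T_{a+b}T_{b+y}T_{a+y}\,g\big)+T_{a+b}\big(T_{b+y}T_{b+z}T_{y+z}\,g\big).$$
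Both expressions in parentheses have the form $T_sT_{s'}T_{s+s'}g$. They are hit by Lemma \ref{pencil}, and so is $F$.
\end{proof}

\subsection{The remaining binary digits}\

\medskip
We now verify \eqref{hyp} for $c=t$ and $g=h$. Consider the words
$$\mathbf u=\langle b,y\rangle\langle b,z\rangle,\qquad \mathbf v=\langle t,a\rangle\langle t,b\rangle\langle a,b\rangle\,\mathbf u .$$

\begin{lems}\label{mid}
We have $h\equiv\mathbf v(aq^2)$ and $\mathbf v(tq^2)\equiv0$. Moreover, $\mathbf v(sq^2)\equiv0$ for all $s\in S$.
\end{lems}

\begin{proof}
By \eqref{defq}, $h=\langle t,a\rangle\langle t,b\rangle\langle a,b\rangle(z\cdot ab^3ye^4)$. Lemma \ref{exch} gives
\begin{align*}
\langle a,b\rangle(z\cdot ab^3ye^4)&\equiv\langle a,z\rangle(ab^4ye^4)+\langle b,z\rangle(a^2b^3ye^4)\\
&=\langle a,z\rangle\langle a,y\rangle\langle b,b\rangle e+\langle b,z\rangle\langle b,y\rangle\langle b,a\rangle e .
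\end{align*}
The first term is hit by Lemma \ref{basic}. The second is congruent to $\langle a,b\rangle\mathbf ue$, by Lemma \ref{pencil} with $t_1=b$. Thus $h\equiv\mathbf ve=\mathbf v(aq^2)$.

Next we apply Lemma \ref{exch} to the forms $t,a,b$ and the word $\mathbf u$. Since $bq^2\equiv aq^2=e$ by \eqref{tail}, we get
$$\langle a,b\rangle\mathbf u(tq^2)\equiv\langle t,b\rangle\mathbf u(aq^2)+\langle t,a\rangle\mathbf u(bq^2)\equiv\langle t,a+b\rangle\mathbf ue .$$
Therefore $\mathbf v(tq^2)\equiv\langle t,a\rangle\langle t,b\rangle\langle t,a+b\rangle\mathbf ue$, which is hit by Lemma \ref{pencil} with $t_1=t$.

The last assertion follows from \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $c=t$. Since $m\geqslant4$, the number $\deg h+2=2^{m+5}+32$ is not a power of $2$. So operators of rank $3$ are regular in the degree of $h$.

Let $s,s'\in S$ and let $\mathbf w$ be a word in brackets. We use Lemma \ref{mid}, and then Lemma \ref{exch} for the forms $a,t,s,s'$ and the word $\mathbf{wv}$. This gives
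\begin{align*}
[s,s']\,\mathbf wh&\equiv\langle t,s,s'\rangle\mathbf{wv}(aq^2)\\
&\equiv\langle a,s,s'\rangle\mathbf{wv}(tq^2)+\langle a,t,s'\rangle\mathbf{wv}(sq^2)+\langle a,t,s\rangle\mathbf{wv}(s'q^2).
\end{align*}
All three terms are hit by Lemma \ref{mid}. Thus $h$ satisfies \eqref{hyp}. By \eqref{fac} and Proposition \ref{low}, $f_{k,m}$ is hit.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s4}

All binomial coefficients in this section are taken modulo $2$. By Lucas's theorem, $\binom ni=1$ exactly when each power of $2$ in the binary expansion of $i$ occurs in that of $n$. We set $\binom ni=0$ for $i<0$.

\subsection{A class of degree 15 killed by all restrictions}\

\medskip
Let $R=\mathbb F_2[X,Y,Z]$, and let $\tau$ interchange $Y$ and $Z$. Write $F_{i,j,l}$ for the coefficient of $X^iY^jZ^l$ in $F\in R$. On polynomials of degree $15$, define
$$\Theta(F)=F_{3,6,6}+F_{5,5,5}+F_{7,3,5}+F_{9,3,3}.$$
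On symmetric polynomials this is the form $\Theta_{15}$ of \cite{pd}. We need it on the larger ring $R^\tau$.

\begin{lems}\label{theta}
The form $\Theta$ vanishes on all polynomials of degree $15$ which are hit in $R^\tau$.
\end{lems}

\begin{proof}
The algebra $\mathcal A$ is generated by the $Sq^{2^i}$, and $Sq^8$ is zero in degree $7$. So it suffices to evaluate $\Theta$ on $Sq^1F$, $Sq^2F$ and $Sq^4F$, for $F\in R^\tau$ of degree $14$, $13$ and $11$, respectively.

The coefficient of $X^n$ in $Sq^i(X^{n-i})$ is $\binom{n-i}i$. For $i>0$ and $n\in\{3,5,6,7,9\}$, it is nonzero exactly when $(n,i)$ is one of
$$(5,2),\quad(6,1),\quad(6,3),\quad(9,2),\quad(9,4).$$
The Cartan formula now gives
\begin{align*}
\Theta(Sq^1F)&=F_{3,5,6}+F_{3,6,5},\\
\Theta(Sq^2F)&=F_{3,5,5}+(F_{3,5,5}+F_{5,3,5}+F_{5,5,3})+F_{7,3,3}+F_{7,3,3},\\
\Theta(Sq^4F)&=(F_{3,5,3}+F_{3,3,5})+(F_{3,3,5}+F_{3,5,3}+F_{5,3,3})+F_{5,3,3}.
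\end{align*}
These sums are zero because $F_{i,j,l}=F_{i,l,j}$.
\end{proof}

\begin{props}\label{propp}
Let $p$ be the part of degree $15$ of $(1+X)^{11}(1+Y)^6(1+Z)^6$. Then $p$ is hit in $R$ and $\Theta(p)=1$. In particular, $p$ is not hit in $R^\tau$, although all its images under linear substitutions are hit.
\end{props}

\begin{proof}
Expanding, we find
$$p=X^3Y^6Z^6+X^9(Y^6+Y^4Z^2+Y^2Z^4+Z^6)+X^{11}(Y^4+Y^2Z^2+Z^4).$$
Each support occurs an even number of times, so $p$ is hit by Lemma \ref{lines}. Only the first term contributes to $\Theta(p)$. The last assertion follows from Lemma \ref{theta} and (F2).
\end{proof}

\subsection{Evaluation on the orbit of $f_{k,m}$}\

\medskip
Let $U$ and $V$ be two more variables of degree $1$. Define a linear map $\pi:P_k\to R$ by first substituting
\begin{gather*}
x_1\mapsto U+X,\qquad x_2\mapsto V,\qquad x_3\mapsto V+U,\\
x_4\mapsto V+Y,\qquad x_5\mapsto V+Z,\qquad x_j\mapsto V+X\quad(j\geqslant6),
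\end{gather*}
and then taking the coefficient of $U^{511}V^{2^{m+9}-1}$. By (F2) and (F3), $\pi$ commutes with the action of $\mathcal A$. It sends degree $2^{m+9}+525$ to degree $15$.

Let $\tau$ also denote the transposition of $x_4$ and $x_5$. Then $\pi\tau=\tau\pi$. By Lemma \ref{theta},
\begin{equation}\label{van}
\Theta\pi(F)=0\quad\text{if }F\text{ has degree }2^{m+9}+525\text{ and is hit in }P_k^\tau .
\end{equation}

\begin{lems}\label{fixed}
Let $g$ be a monomial in the $\Sigma_k$-orbit of $f_{k,m}$ with $\tau g=g$. Then $\Theta\pi(g)=1$ if and only if $g=f_{k,m}$.
\end{lems}

\begin{proof}
Write $g=x_1^{n_1}\cdots x_k^{n_k}$ and $N=n_6+\cdots+n_k$, with $N=0$ for $k=5$. The odd exponents of $f_{k,m}$ are $63$, $\alpha$ and $2539$. Their residues modulo $512$ are $63$, $215$ and $491$, so they are distinct. Hence $n_4=n_5\in\{2048,2182\}$.

By homogeneity, $\pi(g)$ is the part of degree $15$ of the coefficient of $U^{511}$ in
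$$(U+X)^{n_1}(1+U)^{n_3}(1+X)^N(1+Y)^{n_4}(1+Z)^{n_4}.$$
As $n_4$ is even, only the coefficient of $X^3Y^6Z^6$ contributes to $\Theta$. Thus
\begin{equation}\label{val}
\Theta\pi(g)=\binom{n_4}{6}\sum_{i=0}^3\binom{n_1}{i}\binom{N}{3-i}\binom{n_3}{511-n_1+i}.
\end{equation}
For this to be nonzero, three conditions are necessary.

First, $n_4=n_5=2182$, because $\binom{2048}6=0$ and $\binom{2182}6=1$.

Second, $n_1\leqslant514$. This forces $n_1=63$, and then $\binom{n_1}i=1$ for $0\leqslant i\leqslant3$.

Third, the last factor is now $\binom{n_3}{448+i}$, so $256$ must occur in the binary expansion of $n_3$. This excludes $\alpha$ and $2048$, and leaves $n_3=2539$. Since
$$2539=2048+256+128+64+32+8+2+1,$$
we have $\binom{2539}{448+i}=1$ for $0\leqslant i\leqslant3$.

Under these conditions, \eqref{val} becomes $\sum_{j=0}^3\binom Nj$, and $g$ is determined by the position of the exponent $\alpha$. If $n_2=\alpha$, then $g=f_{k,m}$ and $N$ is divisible by $4$, so the sum is $1$. Otherwise $N$ is $\alpha$ plus a multiple of $2048$, and has residue $3$ modulo $4$. Then all four terms equal $1$ and the sum is $0$.
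\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm2} and (F2), every monomial $g$ in the orbit of $f_{k,m}$ is hit. Those which are not fixed by $\tau$ occur in pairs $\{g,\tau g\}$. For such a pair, $g+\tau g$ is hit in $P_k^\tau$ by (F4), so $\Theta\pi(g+\tau g)=0$ by \eqref{van}. Lemma \ref{fixed} accounts for the other monomials, and we get
$$\Theta\pi\big(\sigma(f_{k,m})\big)=1 .$$
By \eqref{van}, $\sigma(f_{k,m})$ is not hit in $P_k^\tau$. Since $B(k)\subset P_k^\tau$, it is not symmetrically hit.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{s5}

\subsection{The case $k\geqslant4$}\

\medskip
For $k\geqslant5$, the monomial $f_{k,m}$ is hit by Theorem \ref{thm2}. By (F4) and Theorem \ref{thm3}, it is not hit in the ring of invariants of its stabilizer.

For $k=4$, write $P_4=\mathbb F_2[a,b,y,z]$. Let $m\geqslant4$, $q=a^{2^{m-1}-7}(byz)^2$ and $e=aq^2$. The monomial in the theorem is
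$$f=a^7b^{11}(yz)^6e^{16}=a^{2^{m+4}-201}b^{75}(yz)^{70}.$$
Its degree is $2^{m+4}+14$, and its stabilizer is generated by the transposition $\tau$ of $y$ and $z$.

Relation \eqref{tail} holds in $P_4$, again by Lemma \ref{lines}. So, for $s,s'\in S$ and any word $\mathbf w$ in operators of rank $2$, Lemma \ref{exch} gives
$$\langle s,s'\rangle\mathbf w(aq^2)\equiv\langle a,s'\rangle\mathbf w(sq^2)+\langle a,s\rangle\mathbf w(s'q^2)\equiv0 .$$
The case $c=1$ of Proposition \ref{low} and its proof do not involve $t$, so they are valid in $P_4$. Taking $g=e$ there, we conclude that $f$ is hit.

Now substitute $V$, $V+X$, $V+Y$, $V+Z$ for $a,b,y,z$, and take the coefficient of $V^{2^{m+4}-1}$. This map $P_4\to R$ commutes with $\mathcal A$ and with $\tau$. It sends $f$ to the part of degree $15$ of $(1+X)^{75}(1+Y)^{70}(1+Z)^{70}$. The exponents matter only modulo $16$, so the image is $p$. By Proposition \ref{propp}, $f$ is not hit in $P_4^\tau$.

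\subsection{The case $k\leqslant3$}\

\medskip
We prove by induction on $n$ that a hit monomial $f$ of degree $n$ which is fixed by $G\subset\Sigma_k$ is hit in $P_k^G$. We may assume that $G$ is not trivial, so that two exponents of $f$ are equal. By (F3), $\mu(n)\geqslant2$.

Write $f=ug^2$, where $u$ is a product of $r$ distinct variables. If $r<\mu(n)$, we are done by Theorem \ref{wood}. Otherwise $r=\mu(n)\in\{2,3\}$, because $r\leqslant3$ and $r$ has the parity of $\mu(n)$. By Corollary \ref{up} and the inductive hypothesis, it is then enough to prove that $g$ is hit. If $r=k$, this follows from (F5).

There remains the case $k=3$, $r=2$. Here the two equal exponents are the odd ones. Name the variables $x,y,z$ so that $u=yz$, and write
$$f=\langle y,z\rangle^sh,\qquad h=x^i(yz)^j,$$
with $s\geqslant1$ as large as possible. If $h$ is a square of positive degree, then $g=\langle y,z\rangle^{s-1}h$ is hit, as required.

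If not, the maximality of $s$ shows that $h=1$ or that $\deg h$ is odd. Since $\mu(n)=2$, the number $n+2=2^s(\deg h+2)$ is a sum of two powers of $2$. So in both cases $\deg h=2^l-1$ for some $l\geqslant0$. Substitute $x\mapsto y$ in $f$, and apply Kameko's map for $\mathbb F_2[y,z]$ $s$ times. By (F2) and (F5), the result is a hit monomial of degree $2^l-1$. This contradicts (F3) and completes the proof of Theorem \ref{thm4}.\qed

\end{document}
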